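\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\E}{\operatorname*{\mathbb{E}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bounds on the Dimension of Maximally Incompatible Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Any $g$ binary quantum measurements can be performed jointly once noise has reduced their visibility to $1/\sqrt g$, and in dimension $2^{\lfloor g/2\rfloor}$ there are measurements that need this much noise. We prove that no smaller dimension contains such measurements. This determines exactly when the compatibility region, or equivalently the inclusion set of the matrix diamond, coincides with the positive part of the Euclidean ball, a question left open by work of Bluhm and Nechita. The best previous lower bound on the dimension was linear in $g$. We also show that coming within a factor $1+\eps$ of the extreme value requires dimension $2^{\Omega(\min\{g,1/\eps\})}$, whereas a factor $\sqrt2+\delta$ is possible in dimension polynomial in $g$, for every fixed $\delta>0$.

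The lower bound derives anticommutation relations from a nearly tight inequality for the trace norm, and then turns these relations into a quantum random access code.
\end{abstract}

\section{Introduction}

A binary measurement on $\C^d$ is specified by a Hermitian matrix $A$ of operator norm at most $1$; the outcomes $\pm1$ have effects $(\Id\pm A)/2$. Hermitian matrices $A_1,\ldots,A_g$ are \emph{compatible}, or jointly measurable, if there are positive semidefinite matrices $G_x$, indexed by $x\in\{\pm1\}^g$, such that
\begin{equation}\label{eq:parent}
\sum_x G_x=\Id\qquad\text{and}\qquad \sum_x x_iG_x=A_i\quad\text{for all } i\in\{1,\ldots,g\}\;.
\end{equation}
Measurements that do not commute need not be compatible, but they become so under enough noise. If the outcome of $A$ is kept with probability $s$ and otherwise replaced by a fair coin, the resulting measurement is $sA$. The \emph{compatibility degree} $\gamma(g,d)$ is the largest $s\in[0,1]$ such that $sA_1,\ldots,sA_g$ are compatible for all binary measurements $A_1,\ldots,A_g$ on $\C^d$. It is nonincreasing in $d$. We assume throughout that $g\geq2$.

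For two measurements one has $\gamma(2,d)=1/\sqrt2$ for all $d\geq2$, so a qubit already exhibits the worst case~\cite{Bus86,BHSS13}. For general $g$, Bluhm and Nechita~\cite{BN18}, building on work of Passer, Shalit, and Solel~\cite{PSS18}, showed that
\begin{equation}\label{eq:known}
\gamma(g,d)\geq\frac1{\sqrt g}\quad\text{for all } d\;,\qquad\text{with equality if } d\geq 2^{\lfloor g/2\rfloor}\;.
\end{equation}
The extremal examples are pairwise anticommuting observables (see also~\cite{KHF14,Des25}), and $2^{\lfloor g/2\rfloor}$ is the least dimension that holds $g$ of them. We call $A_1,\ldots,A_g$ \emph{maximally incompatible} if $sA_1,\ldots,sA_g$ are incompatible for every $s>1/\sqrt g$.

Much less is known in smaller dimension. It was observed in~\cite{BN18} that equality in~\eqref{eq:known} fails when $g$ is large compared to $d$, and the dimension at which it begins to hold was left undetermined. A lower bound on $\gamma(g,d)$ of order $1/\sqrt d$, optimal as $g\to\infty$, was proved in~\cite{BN22}. It implies that maximal incompatibility requires $d=\Omega(g)$, and to our knowledge nothing stronger was known for general $g$. There is also reason to suspect that exponential dimension is unnecessary. Bluhm, Lancien, and Nechita~\cite{BLN25} showed that independent random projective measurements, which have no algebraic structure, come within a factor $2$ of the extreme value in large dimension.

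We show that the exponential dimension is necessary, and that the threshold is exactly the one in~\eqref{eq:known}. Write $h$ for the binary entropy function.

\begin{theorem}\label{thm:main}
For all $g\geq2$ and $d\geq1$, we have $\gamma(g,d)=1/\sqrt g$ if and only if $d\geq2^{\lfloor g/2\rfloor}$. More generally, suppose that $1/\gamma(g,d)\geq(1-\eps)\sqrt g$ for some $\eps\geq0$. Then for every even $k$ with $2\leq k\leq g$ and $k\eps\leq1/240$,
\begin{equation}\label{eq:main}
\log_2 d\,\geq\,\frac k2\,\big(1-h(120\,k\eps)\big)\;.
\end{equation}
\end{theorem}

Take $k$ to be the largest even integer not exceeding $\min\{g,1/(1200\eps)\}$. Since $h(1/10)<1/2$, we get $d\geq2^{\Omega(\min\{g,1/\eps\})}$ for all $\eps\leq1/2400$. If $\eps=o(1/g)$, we get $d\geq2^{(1/2-o(1))g}$.

The theorem has a counterpart for free spectrahedra. Let $\Gamma(g,d)$ be the set of $s\in[0,1]^g$ such that $s_1A_1,\ldots,s_gA_g$ are compatible for all binary measurements on $\C^d$. It is shown in~\cite{BN18} that $\Gamma(g,d)$ is the inclusion set of the matrix diamond for $d\times d$ pencils, that it contains $\{s\in[0,1]^g:\|s\|_2\leq1\}$, and that the two sets are equal when $d\geq2^{\lfloor g/2\rfloor}$. By Theorem~\ref{thm:main} they are different for every smaller $d$.

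The bound~\eqref{eq:main} is exponential in $g$ only when $\eps=O(1/g)$, and some restriction on $\eps$ is unavoidable. In Lemma~\ref{lem:ub} we show that for every $\delta>0$ there is a $C=C(\delta)$ such that $\gamma(g,d)\leq(\sqrt2+\delta)/\sqrt g$ whenever $d\geq g^C$. Thus the factor $2$ of random measurements can be lowered to nearly $\sqrt2$ in polynomial dimension.

\paragraph{Proof overview.}
By convex duality, $1/\gamma(g,d)$ is the maximum of $\sum_i\|X_i\|_1$, where $\|\cdot\|_1$ is the trace norm, over Hermitian matrices $X_1,\ldots,X_g$ all of whose signed sums are dominated by one density matrix $\rho$. This maximum is at most $\sqrt g$, by the Cauchy--Schwarz inequality and an average over the signs. Versions of this average appear in~\cite{PSS18,BN18}, and in recent work on the most incompatible measurements~\cite{Des25,DF26}. We examine the cases in which the bound is tight or nearly so. The matrix $\rho$ is arbitrary, and the measurements are not assumed to be projective or unbiased. Nevertheless, tightness forces them to commute with $\rho$ and to anticommute with each other on its support. In the exact case this gives a complete description.

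\begin{theorem}\label{thm:structure}
Binary measurements $A_1,\ldots,A_g$ on $\C^d$ are maximally incompatible if and only if they have a common invariant subspace $V\neq\{0\}$ on which $A_i^2=\Id$ for all $i$ and $A_iA_j=-A_jA_i$ for all $i\neq j$.
\end{theorem}

In the approximate case the relations hold on average, in the Frobenius norm weighted by $\rho^{1/2}$. Relations of this kind are familiar from entanglement lower bounds for XOR games~\cite{Slo11,OV18}, and Regev and Vidick~\cite{RV19} derived them from trace norm constraints to prove lower bounds on dimension reduction. There the weight is removed by a spectral truncation, and a stability theorem for group representations is then applied. Both steps lose polynomial factors.

We keep the weight. For $S\subseteq\{1,\ldots,k\}$ we multiply $\rho^{1/2}$ by the product of the $A_i$ with $i\in S$, and regard the result as a unit vector in a space of dimension $d^2$. We show that this vector is a random access code for $k$ bits that determine $S$, so that Nayak's bound~\cite{Nay99} applies. The triangle inequality would give a decoding error of order $k^2\eps$. A form of Gao's quantum union bound~\cite{Gao15} reduces it to $O(k\eps)$.

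\paragraph{Open questions.}
Our results do not settle the case of small constant $\eps$. Is there an $\eps>0$ for which $1/\gamma(g,d)\geq(1-\eps)\sqrt g$ forces $d\geq2^{\Omega(g)}$? By Lemma~\ref{lem:ub}, such an $\eps$ cannot exceed $1-1/\sqrt2$. We do not know whether $\sqrt2$ is the best factor attainable in polynomial dimension. It would also be interesting to find the corresponding threshold for measurements with more than two outcomes.

\section{Preliminaries}

We write $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_1$ for the operator, Frobenius, and trace norms, and $A\preceq B$ if $B-A$ is positive semidefinite. The commutator and anticommutator are denoted $[A,B]$ and $\{A,B\}$. An \emph{observable} is a Hermitian matrix whose square is the identity. Expectations over $x\in\{\pm1\}^g$ and over subsets $S\subseteq\{1,\ldots,k\}$ are with respect to the uniform distribution.

A \emph{witness} is a tuple $(\rho,X_1,\ldots,X_g)$ of Hermitian matrices such that
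\begin{equation}\label{eq:witness}
\Tr(\rho)=1\qquad\text{and}\qquad\sum_i x_iX_i\preceq\rho\quad\text{for all } x\in\{\pm1\}^g\;.
\end{equation}
Averaging over those $x$ with a given value of $x_i$ shows that $-\rho\preceq X_i\preceq\rho$. In particular $\rho$ is positive semidefinite, and the set of witnesses on $\C^d$ is compact. For $A=(A_1,\ldots,A_g)$, let $w(A)$ be the maximum of $\sum_i\Tr(A_iX_i)$ over all witnesses. The following duality is known (see, e.g.,~\cite{BN18,BJN22}), and we include its short proof.

\begin{lemma}\label{lem:dual}
For $s\geq0$, the matrices $sA_1,\ldots,sA_g$ are compatible if and only if $s\,w(A)\leq1$. Moreover, $1/\gamma(g,d)$ is the maximum of $\sum_i\|X_i\|_1$ over witnesses on $\C^d$, and it equals $w(A)$ for some tuple $A$ of observables.
\end{lemma}

\begin{proof}
Consider the convex cone of tuples $(\sum_xG_x,\sum_xx_1G_x,\ldots,\sum_xx_gG_x)$ with all $G_x\succeq0$. It is closed, because the first coordinate bounds every $G_x$. Its dual cone consists of the tuples $(\rho,-X_1,\ldots,-X_g)$ such that $\sum_ix_iX_i\preceq\rho$ for all $x$. Every nonzero such tuple has $\Tr(\rho)>0$ and can be rescaled to a witness. The first statement follows, since compatibility means that $(\Id,sA_1,\ldots,sA_g)$ belongs to the cone.

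For the second statement, the maximum of $\Tr(A_iX_i)$ over binary measurements $A_i$ is $\|X_i\|_1$, and it is attained by an observable. The maximum of $\sum_i\|X_i\|_1$ is at least $1$, as we may take $X_1=\rho$ and the other $X_i$ zero. So the restriction $s\leq1$ in the definition of $\gamma$ has no effect.
\end{proof}

We use the random access code bound in its average-case form. It follows from Holevo's bound, the superadditivity of mutual information for independent bits, and Fano's inequality.

\begin{lemma}[Nayak~\cite{Nay99}]\label{lem:nayak}
Let $y\in\{0,1\}^k$ be uniformly random and let $v_y\in\C^D$ be unit vectors. Suppose that for each $j$ there is a measurement which, applied to $v_y$, returns $y_j$ except with probability $p_j$, averaged over $y$. If $\frac1k\sum_jp_j\leq p\leq\frac12$, then $\log_2D\geq k(1-h(p))$.
\end{lemma}

\section{Certifying anticommutation}\label{sec:ac}

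The goal of this section is Proposition~\ref{prop:ac}. It says that measurements on which some witness takes a value close to $\sqrt g$ behave like anticommuting observables, when tested against the density matrix of that witness.

\begin{proposition}\label{prop:ac}
Let $(\rho,X_1,\ldots,X_g)$ be a witness, let $R=\rho^{1/2}$, and let $A_1,\ldots,A_g$ be binary measurements such that
\begin{equation}\label{eq:value}
\sum_i\Tr(A_iX_i)\,\geq\,(1-\eps)\sqrt g
\end{equation}
for some $0\leq\eps\leq1$. Then
\begin{align}
\frac1g\sum_i\Big(\big\|[A_i,R]\big\|_F^2+2\Tr\big(\rho(\Id-A_i^2)\big)\Big)&\,\leq\,4\eps\;,\label{eq:com}\\
\frac1{g(g-1)}\sum_{i\neq j}\big\|\{A_i,A_j\}R\big\|_F^2&\,\leq\,72\eps\;.\label{eq:anti}
\end{align}
\end{proposition}

The mechanism is easiest to see when $\eps=0$ and $\rho=\Id/d$. Put $B_i=d\sqrt g\,X_i$. By~\eqref{eq:witness}, the matrix $B(x)=g^{-1/2}\sum_ix_iB_i$ is a contraction for every $x$. By~\eqref{eq:value}, the mean square of its eigenvalues, averaged over $x$, is at least $1$. Hence $B(x)^2=\Id$ for all $x$, and the coefficient of $x_ix_j$ in this identity gives $\{B_i,B_j\}=0$. The three lemmas below carry out this argument for general $\rho$ and $\eps$, under the assumptions of the proposition. We begin by defining the $B_i$.

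\begin{lemma}\label{lem:rescale}
There are Hermitian matrices $B_1,\ldots,B_g$ such that $X_i=g^{-1/2}RB_iR$ for all $i$, and such that $B(x)=g^{-1/2}\sum_ix_iB_i$ satisfies $\|B(x)\|\leq1$ for all $x\in\{\pm1\}^g$.
\end{lemma}

\begin{proof}
The positive semidefinite matrices $\rho+X_i$ and $\rho-X_i$ sum to $2\rho$, so both vanish on the kernel of $\rho$, and so does $X_i$. Let $R^+$ be the inverse of $R$ on its support, extended by zero, and set $B_i=\sqrt g\,R^+X_iR^+$. Applying~\eqref{eq:witness} to $x$ and to $-x$ and conjugating by $R^+$ gives $-\Id\preceq B(x)\preceq\Id$.
\end{proof}

Define
\[
M=\frac1g\sum_iB_i^2\;,\qquad D_i=A_iR-RB_i\;,\qquad\alpha=\frac1g\sum_i\|D_i\|_F^2\;,\qquad\beta=\Tr\big(\rho(\Id-M)\big)\;.
\]
Since $M=\E_xB(x)^2$, we have $M\preceq\Id$ and $\beta\geq0$. In this notation~\eqref{eq:value} reads
\begin{equation}\label{eq:value2}
\frac1g\sum_i\Tr(RA_iRB_i)\,\geq\,1-\eps\;.
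\end{equation}

\begin{lemma}\label{lem:mirror}
We have $\alpha+\beta\leq2\eps$.
\end{lemma}

\begin{proof}
Expanding the square and using $\Tr(\rho A_i^2)\leq1$ and~\eqref{eq:value2},
\[
\alpha\,=\,\frac1g\sum_i\Big(\Tr(\rho A_i^2)+\Tr(\rho B_i^2)-2\Tr(RA_iRB_i)\Big)\,\leq\,1+(1-\beta)-2(1-\eps)\;.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fourier}
We have $g^{-2}\sum_{i\neq j}\|R\{B_i,B_j\}\|_F^2\leq2\beta$.
\end{lemma}

\begin{proof}
Let $N(x)=\Id-B(x)^2$, so that
\[
N(x)\,=\,(\Id-M)-\frac1g\sum_{i<j}x_ix_j\{B_i,B_j\}\;.
\]
By Lemma~\ref{lem:rescale}, $0\preceq N(x)\preceq\Id$, and therefore $N(x)^2\preceq N(x)$. The functions $1$ and $x_ix_j$, for $i<j$, are orthonormal. It follows that
\[
\frac1{g^2}\sum_{i<j}\big\|R\{B_i,B_j\}\big\|_F^2\,\leq\,\E_x\big\|RN(x)\big\|_F^2\,\leq\,\E_x\Tr\big(\rho N(x)\big)\,=\,\beta\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ac}]
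For Hermitian $T$ and $T'$, the quantity $\Tr(RTRT')$ is the Frobenius inner product of $R^{1/2}TR^{1/2}$ and $R^{1/2}T'R^{1/2}$. Moreover,
\begin{equation}\label{eq:skew}
\big\|[T,R]\big\|_F^2\,=\,2\Tr(\rho T^2)-2\Tr(RTRT)\;.
\end{equation}
In particular, $\frac1g\sum_i\Tr(RB_iRB_i)\leq\Tr(\rho M)\leq1$. By~\eqref{eq:value2} and the Cauchy--Schwarz inequality,
\[
\frac1g\sum_i\Tr(RA_iRA_i)\,\geq\,(1-\eps)^2\,\geq\,1-2\eps\;.
\]
By~\eqref{eq:skew}, the $i$-th summand in~\eqref{eq:com} equals $2-2\Tr(RA_iRA_i)$. This proves~\eqref{eq:com}.

For~\eqref{eq:anti} we use the identity $A_iA_jR-RB_iB_j=A_iD_j+D_iB_j$, which gives
\begin{equation}\label{eq:five}
\{A_i,A_j\}R\,=\,R\{B_i,B_j\}+A_iD_j+A_jD_i+D_iB_j+D_jB_i\;.
\end{equation}
The individual $B_j$ may have large norm, but only their mean square enters:
\[
\frac1{g^2}\sum_{i,j}\|A_iD_j\|_F^2\,\leq\,\alpha\;,\qquad\frac1{g^2}\sum_{i,j}\|D_iB_j\|_F^2\,=\,\frac1g\sum_i\Tr(D_iMD_i^*)\,\leq\,\alpha\;.
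\]
Apply the triangle inequality to~\eqref{eq:five} in the norm $(g^{-2}\sum_{i\neq j}\|T_{ij}\|_F^2)^{1/2}$. Using Lemma~\ref{lem:fourier}, the Cauchy--Schwarz inequality, and Lemma~\ref{lem:mirror},
\[
\frac1{g^2}\sum_{i\neq j}\big\|\{A_i,A_j\}R\big\|_F^2\,\leq\,\big(\sqrt{2\beta}+4\sqrt\alpha\big)^2\,\leq\,18(\alpha+\beta)\,\leq\,36\eps\;.
\]
Since $g^2\leq2g(g-1)$, this proves~\eqref{eq:anti}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:dual}, the measurements are maximally incompatible if and only if $w(A)\geq\sqrt g$. If this holds, apply Proposition~\ref{prop:ac} with $\eps=0$ and let $V$ be the support of $\rho$. All terms in~\eqref{eq:com} and~\eqref{eq:anti} are nonnegative, so they all vanish. Thus each $A_i$ commutes with $R$ and preserves $V$, and both $\Id-A_i^2$ and $\{A_i,A_j\}$, for $i\neq j$, vanish on $V$.

Conversely, given $V$, let $\rho$ be the projection on $V$ divided by $\dim V$, and let $X_i=g^{-1/2}A_i\rho$. Since $(\sum_ix_iA_i)^2=g\Id$ on $V$, this is a witness, and $\sum_i\Tr(A_iX_i)=\sqrt g$.
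\end{proof}

\section{From pairs to products}\label{sec:products}

Proposition~\ref{prop:ac} controls products of two measurements, whereas a dimension bound needs products of many. In this section we pass from one to the other, at a cost that is linear in the length of the product. For operators $T_1,\ldots,T_k$ and $S=\{i_1<\cdots<i_l\}\subseteq\{1,\ldots,k\}$, write $T_S=T_{i_1}\cdots T_{i_l}$, with $T_\emptyset=\Id$.

\begin{proposition}\label{prop:products}
Let $A_1,\ldots,A_k$ be observables on $\C^d$ and let $R$ be a matrix with $\|R\|_F=1$. Put $a_i=\|[A_i,R]\|_F^2$ and $b_{ij}=\|\{A_i,A_j\}R\|_F^2$. Then for every $j\in\{1,\ldots,k\}$,
\begin{equation}\label{eq:products}
\E_S\big\|A_j(A_SR)A_j-(-1)^{|S\setminus\{j\}|}A_SR\big\|_F^2\,\leq\,12\sum_ia_i+6\sum_{i:\,i\neq j}b_{ij}\;.
\end{equation}
\end{proposition}

If all the errors vanish, then $A_j$ can be moved through $A_SR$ one factor at a time, and it picks up a sign at each $i\in S$ other than $j$. Doing the same in the presence of errors would bound~\eqref{eq:products} by the square of a sum of norms. The next lemma replaces this by a sum of squares. It is a form of Gao's union bound~\cite{Gao15}, and the proof is in the style of O'Donnell and Venkateswaran~\cite{OV22}. No commutation between the $U_i$ is assumed.

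\begin{lemma}\label{lem:union}
Let $U_1,\ldots,U_k$ be self-adjoint unitary operators on a Hilbert space and let $v$ be a unit vector. Then
\[
\E_S\|U_Sv-v\|^2\,\leq\,\sum_i\|U_iv-v\|^2\;.
\]
\end{lemma}

\begin{proof}
Let $P_i=(\Id+U_i)/2$ and $Q_i=\Id-P_i$. These are orthogonal projections, and $\E_SU_S=P_1\cdots P_k$. Set $u_{k+1}=v$ and $u_i=P_iu_{i+1}$. Then
\[
v-u_1=\sum_iQ_iu_{i+1}\qquad\text{and}\qquad1-\|u_1\|^2=\sum_i\|Q_iu_{i+1}\|^2\;.
\]
Let $\theta=1-\Re\langle v,u_1\rangle\geq0$. From $\|v-u_1\|^2\geq0$ we get $1-\|u_1\|^2\leq2\theta$. By the Cauchy--Schwarz inequality,
\[
\theta\,=\,\sum_i\Re\langle Q_iv,Q_iu_{i+1}\rangle\,\leq\,\Big(\sum_i\|Q_iv\|^2\Big)^{1/2}(2\theta)^{1/2}\;,
\]
so $2\theta\leq4\sum_i\|Q_iv\|^2$. The two sides of this inequality are the two sides of the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:products}]
We work in the Hilbert space of $d\times d$ matrices with the Frobenius inner product. The maps $U_i(T)=A_iTA_i$ are self-adjoint and unitary, and $U_S(T)=A_STA_S^*$. Lemma~\ref{lem:union} with $v=R$ gives
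\begin{equation}\label{eq:first}
\E_S\|A_SR-RA_S\|_F^2\,\leq\,\sum_ia_i\;.
\end{equation}
Fix $j$. Let $\eta_j=1$ and $\eta_i=-1$ for $i\neq j$, so that $\eta_S=(-1)^{|S\setminus\{j\}|}$. We apply the lemma again, now to the operators $\eta_iU_i$ and the unit vector $v=A_jR$. For $i\neq j$,
\[
\|\eta_iU_i(v)-v\|_F\,=\,\|A_iA_jR+A_jRA_i\|_F\,=\,\big\|\{A_i,A_j\}R-A_j[A_i,R]\big\|_F\,\leq\,\sqrt{b_{ij}}+\sqrt{a_i}\;,
\]
and for $i=j$ the same norm equals $\sqrt{a_j}$. Therefore
\begin{equation}\label{eq:second}
\E_S\|\eta_SA_SA_jR-A_jRA_S\|_F^2\,\leq\,2\sum_ia_i+2\sum_{i:\,i\neq j}b_{ij}\;.
\end{equation}
Multiplying on the right by $A_j$, the norm in~\eqref{eq:products} equals that of
\[
A_jA_SR-\eta_SA_SRA_j\,=\,A_j(A_SR-RA_S)+(A_jRA_S-\eta_SA_SA_jR)+\eta_SA_S[A_j,R]\;.
\]
The squared norm of a sum of three terms is at most three times the sum of their squared norms. Bounding the three terms by~\eqref{eq:first}, \eqref{eq:second}, and $a_j\leq\sum_ia_i$ gives~\eqref{eq:products}.
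\end{proof}

\section{Dimension bounds}

We now read Proposition~\ref{prop:products} as a statement about random access codes.

\begin{lemma}\label{lem:dimension}
In the setting of Proposition~\ref{prop:products}, suppose that $k\geq2$ is even and that
\begin{equation}\label{eq:p}
3\sum_ia_i+\frac3{2k}\sum_{i\neq j}b_{ij}\,\leq\,p\,\leq\,\frac12\;.
\end{equation}
Then $\log_2d\geq\frac k2(1-h(p))$.
\end{lemma}

\begin{proof}
For $S\subseteq\{1,\ldots,k\}$ define $y\in\{0,1\}^k$ by $y_j=|S\setminus\{j\}|\bmod2$. As $k$ is even, $\sum_jy_j\equiv(k-1)|S|\equiv|S|\pmod 2$. So $y$ determines the parity of $|S|$, and then it determines whether each $j$ lies in $S$. The map $S\mapsto y$ is therefore a bijection.

Encode $y$ by the unit vector $v_y=A_SR$ in the $d^2$-dimensional space of matrices. To decode $y_j$, measure the $\pm1$-valued operator $U_j(T)=A_jTA_j$ and interpret the outcome as $(-1)^{y_j}$. The probability of error on $v_y$ is $\frac14\|U_j(v_y)-(-1)^{y_j}v_y\|_F^2$. By~\eqref{eq:products} and~\eqref{eq:p}, its average over $y$ and $j$ is at most $p$. Now apply Lemma~\ref{lem:nayak} with $D=d^2$.
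\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $1/\gamma(g,d)\geq(1-\eps)\sqrt g$. By Lemma~\ref{lem:dual} there are observables $A_1,\ldots,A_g$ and a witness satisfying~\eqref{eq:value}, so Proposition~\ref{prop:ac} applies. Choose $k$ of the $g$ observables uniformly at random. By~\eqref{eq:com} and~\eqref{eq:anti}, the expectation of the left-hand side of~\eqref{eq:p} is at most
\[
3k\cdot4\eps+\frac32(k-1)\cdot72\eps\,\leq\,120\,k\eps\;.
\]
Some choice therefore satisfies~\eqref{eq:p} with $p=120k\eps$, and Lemma~\ref{lem:dimension} gives~\eqref{eq:main}.

If $\gamma(g,d)=1/\sqrt g$, we may take $\eps=0$ and $k=2\lfloor g/2\rfloor$, and we obtain $d\geq2^{\lfloor g/2\rfloor}$. The converse is~\eqref{eq:known}.
\end{proof}

It remains to construct the nearly extremal measurements in polynomial dimension that were announced in the introduction. The construction uses $q$-Gaussian variables~\cite{BS91} with $q$ close to $-1$, whose distribution is concentrated near $\pm1$ although their norm is close to $\sqrt2$. As in Speicher's central limit theorem~\cite{Spe92}, we approximate them by sums whose terms satisfy randomly chosen commutation relations.

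\begin{lemma}\label{lem:ub}
For every $\delta>0$ there is a $C=C(\delta)$ such that $\gamma(g,d)\leq(\sqrt2+\delta)/\sqrt g$ for all $g\geq2$ and $d\geq g^C$.
\end{lemma}

\begin{proof}
Fix $0<p<1/2$, to be chosen small in terms of $\delta$. We first choose a graph on vertices $1,\ldots,m$. Let $W$ be its adjacency matrix plus the identity, let $\nu$ be its independence number, and let $J$ be the all-ones matrix. We require that for some $\lambda>0$,
\begin{equation}\label{eq:graph}
W\preceq pJ+\lambda\Id\qquad\text{and}\qquad\lambda\nu\leq pm\;.
\end{equation}
For large $m$, the random graph with edge probability $p$ satisfies this with high probability. Indeed, $\|W-pJ\|=O(\sqrt m)$ by~\cite{FK81}, and $\nu=O_p(\log m)$ by a union bound. From now on the graph is fixed, depending only on $p$.

Consider the monoid of words in the letters $1,\ldots,m$, in which two letters commute when they are not adjacent. Let $\ell_t$ be the isometry of left multiplication by $t$ on the $\ell_2$ space of this monoid, and let $\Omega$ be the basis vector of the empty word. An element of the monoid can begin with both of two distinct letters $t$ and $u$ only if they commute, and it then begins with $tu$. Hence $\ell_t^*\ell_u=0$ for adjacent $t,u$, and $\ell_t^*\ell_u=\ell_u\ell_t^*$ for distinct nonadjacent $t,u$. For the same reason $\sum_t\ell_t\ell_t^*\preceq\nu\Id$.

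Let $Z_1,\ldots,Z_m$ be anticommuting observables of dimension $2^{\lfloor m/2\rfloor}$, and put
\[
c_t=Z_t\otimes\ell_t\;,\qquad c=\frac1{\sqrt m}\sum_tc_t\;,\qquad b=c+c^*\;.
\]
Let $\tau$ be the tensor product of the normalized trace with the vector state of $\Omega$.

\begin{claim}\label{claim:limit}
We have $\|b\|^2\leq2(1+p)/(1-p)$, $\tau(b^2)=1$, and $\tau(b^4)\leq1+2p$.
\end{claim}

\begin{proof}
The relations above give $c_t^*c_u+c_uc_t^*=\delta_{tu}\Id+W_{tu}\,c_uc_t^*$ for all $t,u$. Summing and using~\eqref{eq:graph},
\begin{equation}\label{eq:car}
c^*c+cc^*\,=\,\Id+\frac1m\sum_{t,u}W_{tu}\,c_uc_t^*\,\preceq\,\Id+p\,cc^*+\frac\lambda m\sum_tc_tc_t^*\,\preceq\,(1+p)\Id+p\,cc^*\;.
\end{equation}
Thus $\|c^*c+cc^*\|\leq(1+p)/(1-p)$. The norm bound follows because $b^2\preceq2(c^*c+cc^*)$.

Let $\omega=\xi\otimes\Omega$ for a unit vector $\xi$. Then $c^*\omega=0$ and $c_t^*c\,\omega=m^{-1/2}\omega$. So $\|b\omega\|=\|c\omega\|=1$, and $b^2\omega=\omega+c^2\omega$, where the two terms are orthogonal. Evaluating the equality in~\eqref{eq:car} on the vector $c\omega$ gives
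\[
\|c^2\omega\|^2\,=\,\frac1{m^2}\sum_{t,u}W_{tu}\,\leq\,p+\frac\lambda m\,\leq\,2p\;.
\]
Averaging over an orthonormal basis of vectors $\xi$ proves the moment bounds.
\end{proof}

Next we replace the operators $\ell_t+\ell_t^*$ by matrices. Take one tensor factor $\C^N$ for each vertex and each edge of the graph, $L$ factors in total. Let $K_t$ consist of the factors belonging to $t$ and to the edges at $t$. Then $K_t$ and $K_u$ are disjoint exactly when $t$ and $u$ are distinct and nonadjacent. Let $H_1,\ldots,H_m$ be independent, where $H_t$ is a GUE matrix on the factors in $K_t$, tensored with the identity on the others. We normalize so that the expected normalized trace of $H_t^2$ is $1$.

We use the strong convergence theorem for tensor GUE models of Chen, Garza-Vargas, and van Handel~\cite{CGvH24}; convergence of moments goes back to~\cite{CC21}. It states that as $N\to\infty$, the norm and the normalized trace of any fixed noncommutative polynomial in $H_1,\ldots,H_m$ converge in probability to the norm and the vacuum expectation of the same polynomial in $\ell_1+\ell_1^*,\ldots,\ell_m+\ell_m^*$. As always for strong convergence, the polynomial may have fixed matrix coefficients. Apply this to
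\[
B\,=\,\frac1{\sqrt m}\sum_tZ_t\otimes H_t\;,
\]
a random matrix of dimension $n=2^{\lfloor m/2\rfloor}N^L$. By H\"older's inequality,
\[
\|B\|_1/n\,\geq\,\big(\Tr(B^2)/n\big)^{3/2}\big(\Tr(B^4)/n\big)^{-1/2}\;.
\]
So by Claim~\ref{claim:limit} there is an $N_0=N_0(p)$ such that for $N\geq N_0$, with probability at least $1-p$,
\begin{equation}\label{eq:good}
\|B\|\,\leq\,\mu:=\sqrt{\frac{2(1+p)}{1-p}}+p\qquad\text{and}\qquad\|B\|_1\,\geq\,\frac n{\sqrt{1+3p}}\;.
\end{equation}
In particular the median of $\|B\|$ is at most $\mu$. The GUE matrix defining $H_t$ is $N^{-|K_t|/2}$ times a standard Gaussian vector in the Hermitian matrices with the Frobenius norm. Hence $\|B\|$ is an $N^{-1/2}$-Lipschitz function of a standard Gaussian vector, and Gaussian concentration gives $\Pr[\|B\|>\mu+p]\leq e^{-Np^2/2}$.

Set $N=\max\{N_0,\lceil2(g+2)/p^2\rceil\}$ and let $B_1,\ldots,B_g$ be independent copies of $B$. For each $x\in\{\pm1\}^g$, the matrix $g^{-1/2}\sum_ix_iB_i$ has the same distribution as $B$. With probability at least $1-2^ge^{-(g+2)}>3/4$, all $2^g$ of these matrices have norm at most $\mu+p$. By Markov's inequality, with probability at least $1/2$, at most $2pg$ of the $B_i$ violate~\eqref{eq:good}. Fix an outcome in which both events occur. Then $\rho=\Id/n$ and $X_i=B_i/((\mu+p)n\sqrt g)$ form a witness, and Lemma~\ref{lem:dual} gives
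\[
\frac1{\gamma(g,n)}\,\geq\,\sum_i\|X_i\|_1\,\geq\,\frac{1-2p}{(\mu+p)\sqrt{1+3p}}\,\sqrt g\;.
\]
The coefficient of $\sqrt g$ tends to $1/\sqrt2$ as $p\to0$, so it is at least $1/(\sqrt2+\delta)$ for small enough $p$. Finally, $m$, $L$, and $N_0$ depend only on $p$, so $n\leq g^C$ for some $C=C(\delta)$ and all $g\geq2$. The lemma follows because $\gamma(g,d)$ is nonincreasing in $d$.
\end{proof}

\end{document}
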